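\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Periodic reversals at high Reynolds number]{Periodic reversals at high Reynolds number in the Holton--Lindzen--Plumb model of the quasi-biennial oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave--mean flow interaction; critical layer; nonlocal parabolic equation; relaxation oscillation; quenching}

\begin{abstract}
We study the Holton--Lindzen--Plumb equation for a mean wind driven by two internal gravity waves, when any fixed positive fraction of the wave damping is viscous. We prove that, for every sufficiently large Reynolds number $\Rey$, it has a time-periodic solution which changes sign after each half period. The period stays between two positive constants, the wind comes within $O(\Rey^{-1/4})$ of the phase speeds of the waves, and the total momentum is asymptotic to a triangular wave. The proof follows the critical layers through one reversal and concludes with the Schauder--Tychonoff theorem.
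\end{abstract}
\maketitle

\section{Introduction}

The winds of the equatorial stratosphere reverse about every fourteen months. This is the quasi-biennial oscillation (see \cite{B01}). Its classical explanation, due to Lindzen, Holton and Plumb \cite{LH68,HL72,P77}, is that two waves with opposite phase speeds propagate upward and give their momentum to the mean wind. In dimensionless form, the wind $u(t,z)$ at height $z>0$ solves
\begin{equation}\label{eq}
u_t=\nu u_{zz}+f_+-f_-,\qquad u(t,0)=0,
\end{equation}
where $\nu=1/\Rey$. The momentum fluxes $F_\pm$ of the waves and the forces $f_\pm$ are
\begin{equation}\label{flux}
F_\pm(t,z)=\exp\Big(-\int_0^z g(\pm u(t,y))\,dy\Big),\qquad f_\pm=-\partial_zF_\pm=g(\pm u)F_\pm ,
\end{equation}
with the attenuation rate (see \cite[formula (S1)]{RNV19})
\begin{equation}\label{g}
g(v)=\frac{\alpha}{(1-v)^4}+\frac{1-\alpha}{(1-v)^2}.
\end{equation}
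The parameter $\alpha\in[0,1]$ is the share of viscosity in the wave damping, the rest being Newtonian cooling. The value $\alpha=1$ corresponds to the laboratory experiment of Plumb and McEwan \cite{PM78}, and $\alpha=0$ to the simplest textbook version. The rate $g(\pm u)$ is infinite at the \emph{critical levels} $u=\pm1$, where the wind equals the phase speed of a wave.

The oscillations of \eqref{eq} have been studied numerically and by formal expansions since \cite{P77}. Yoden and Holton \cite{YH88} computed a Hopf bifurcation from the state of rest. Semin, Garroum, P\'etr\'elis and Fauve \cite{SGPF18} carried out a weakly nonlinear analysis near the threshold. Renaud and Venaille \cite{RV20} located this threshold at $\Rey\approx4.37$ for $\alpha=0$ and found the steady wind driven by a single wave, which is close to $\min\{1,z/\nu\}$ for small $\nu$. At larger Reynolds numbers the computed cycle gives way to quasi-periodic and then chaotic motion \cite{KM01,RNV19,CNV24,LNV26}, so that simulations no longer tell whether it exists. To our knowledge, the existence of a nonzero periodic solution of \eqref{eq} has not been proved for any value of the parameters.

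Our goal is to prove it for all large Reynolds numbers. The main result, Theorem \ref{main}, states that for every $\alpha\in(0,1]$ and every sufficiently small $\nu$ there is a nonzero classical solution such that
\[
u(t+\tau,z)=-u(t,z),\qquad 0<c\le\tau\le T_\alpha+o(1),\qquad T_\alpha:=\int_{-1}^1\frac{dv}{g(v)},
\]
with $c$ independent of $\nu$. For $\alpha=1$ the period is thus at most $64/5+o(1)$. The solution has full amplitude, and its total momentum is $t-\tau/2+o(1)$ for $0\le t\le\tau$. We make no claim of uniqueness or stability. The case $\alpha=0$ is not covered, because we use the fourth-order singularity of $g$.

The cycle follows the scenario proposed by Plumb (see also \cite[Section 3.2]{RV20}). A thin jet with $u\approx-1$ at the wall absorbs the wave $-$. Above it, the wave $+$ accelerates the wind until a layer with $u\approx1$ forms. This layer descends, destroys the jet and takes its place. Equation \eqref{eq} has no comparison principle, and the main difficulty is to show that the jet cannot die early, that the descending layer cannot stall, and that the two cannot coexist.

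The paper is organized as follows. Section \ref{s2} contains estimates valid for all solutions. In Section \ref{s3} we show that the wall jet survives until the opposite layer arrives. In Section \ref{s4} we prove that this arrival is sudden and leaves behind it a region where $u$ is very close to $1$. That section adapts the reflection argument of Friedman and McLeod \cite{FM85} and the comparison with traveling waves used by Galaktionov and V\'azquez \cite{GV95} for complete extinction. Section \ref{s5} deals with the reversal, and Section \ref{s6} with the fixed point. Two technical proofs are given in the appendices.

\section{Preliminary estimates}\label{s2}

From now on $\alpha\in(0,1]$ is fixed, and $c,C$ denote positive constants depending only on $\alpha$. A parameter $\eta$ will appear in Section \ref{s3}. The number $\nu$ is always small, depending on $\alpha$ and $\eta$, and $o(1)$ refers to $\nu\to0$, uniformly in the initial data. We use the scales
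\[
\ell=\nu^{0.96}\ll Y=\nu^{0.7}\ll Z=\nu^{0.6},\qquad t_0=Z^2/\nu=\nu^{0.2},\qquad\theta=\nu^{0.3},
\]
and we set $\eps=\nu^{1/4}$ and $\LL=\log(1/\nu)$. The jet will be observed at height $\ell$, the arrival of the opposite layer at height $Y$, and its trail at height $Z$. The reversal will take a time at most $\theta$.

\subsection{The Cauchy problem}
The function $g$ is increasing on $[-1,1)$, with $g\ge1/16$ and $\alpha\le(1-v)^4g(v)\le4$. Each of $f_\pm$ is nonnegative and has integral $1$ in $z$. We set
\[
\Omega(v)=\int_v^1\frac{dw}{g(w)},\qquad\text{so that}\quad c\le\frac{\Omega(v)}{(1-v)^5}\le C,\qquad\Omega\le\frac2g .
\]
Since $\Omega$ is convex,
\begin{equation}\label{Om}
(\partial_t-\nu\partial_z^2)\,\Omega(u)\le-F_++16f_- .
\end{equation}
When $v=\pm u$, we write $f=f_\pm$, $F=F_\pm$ and $\tilde f=f_\mp$, so that $v_t-\nu v_{zz}=f-\tilde f$.

Let $\B$ be the set of functions $w:[0,\infty)\to[-1,1]$ such that $w(0)=0$ and
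\begin{equation}\label{holder}
|w(z)-w(z')|\le\big(8|z-z'|/\pi\nu\big)^{1/2}.
\end{equation}
It is convex, and compact for locally uniform convergence.

\begin{lemma}\label{cauchy}
For $u_0\in\B$, problem \eqref{eq} has a unique global solution with $|u|\le1$ which satisfies \eqref{holder}, with $8$ replaced by $C$, at all times. For $t>0$ it is classical and $|u|<1$. For $t\ge\nu$, $u(t,\cdot)\in\B$. The solution depends continuously on $u_0$ for locally uniform convergence, and $f_\pm\le C\nu^{-2}F_\pm^{1/2}$.
\end{lemma}

The proof is in Appendix \ref{A}. We say that the wave $\pm$ is \emph{blocked at $z$} if $\int_0^zg(\pm u)\,dy\ge\nu^{-0.001}$. Then $F_\pm$ and $f_\pm$ are at most $\nu^{100}$ above $z$. The resulting corrections $O(\nu^{100})$ will be omitted from comparison functions. By Jensen's inequality, the wave is blocked at $z$ if
\begin{equation}\label{jensen}
\text{$1\mp u$ has mean at most $m$ on an interval $I\subset[0,z]$, and }|I|\,m^{-4}\ge\nu^{-0.002}.
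\end{equation}

\subsection{Three consequences of the maximum principle}
The first lemma traces nearly critical points backward in time, in the manner of Matano \cite{M82}.

\begin{lemma}\label{path}
Let $v=\pm u$ and $0\le s\le t$. If $\Omega(v(t,z))<b$ and $b+t-s\le\Omega(0)$, then $(t,z)$ is joined to $\{s\}\times(0,\infty)$ by a path in $[s,t]\times(0,\infty)$ on which $\Omega(v)<b+t-s$.
\end{lemma}

\begin{proof}
Define $k(\sigma)\in[0,1)$ by $\Omega(k(\sigma))=b+t-\sigma$, so that $k'=g(k)$. Since $f\le\min\{g(v),C\nu^{-2}\}$, we have $(\partial_t-\nu\partial_z^2)(v-k)\le C_\nu(v-k)$ where $v>k$. The component of $\{v>k\}$ which contains $(t,z)$ does not meet the wall. By the maximum principle, it meets the initial time.
\end{proof}

By \emph{backward Brownian motion} we mean the diffusion with generator $\nu\partial_z^2$, run toward decreasing times. A path \emph{crosses} an interval $J$ if it joins its two ends.

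\begin{lemma}\label{cross}
Let $w_t\le\nu w_{zz}$ and $|w|\le C_0$ in $[s,t]\times J$. Assume that $w\le b$ on a path in this rectangle which crosses $J$, for instance on $\{s\}\times J$. If $z\in J$ is at distance at least $h$ from the ends of $J$, then
\[
w(t,z)\le b+4C_0\exp\big(-h^2/4\nu(t-s)\big).
\]
An end of $J$ at which $w\le b$ at all times may be ignored.
\end{lemma}

\begin{proof}
Backward Brownian motion from $(t,z)$ meets the path by time $s$, unless it leaves $J$ first. It moves by $h$ with probability at most $2\exp(-h^2/4\nu(t-s))$. Optional stopping gives the claim.
\end{proof}

The third lemma says that critical layers move with bounded speed.

\begin{lemma}\label{speed}
Let $v=\pm u$ and $a,b\in(0,1/2]$. If $v(s,z)\le1-a$ for $|z-z_1|\le b$, then $v(t,z_1)<1-a/2$ for $0\le t-s\le c(a)b$, provided $\nu\le\nu(a,b)$.
\end{lemma}

\begin{proof}
Let $A=g(1-a/2)$ and $t-s\le a/4A$. The function $w=(v-1+a-A(t-s))^+$ satisfies $w_t-\nu w_{zz}\le f\,\mathbf 1_{\{v\ge1-a/2\}}$ and vanishes near the wall. Let $\psi=e^{-|z-z_1|/\nu}$ and $I(t)=\int\psi w\,dz$. If $v(t,z)\ge1-a/2$, the H\"older bound gives $I(t)\ge c(a)\nu\psi(z)$. Since $\psi''\le\nu^{-2}\psi$ and $\int f=1$, it follows that $I'\le C(a)I/\nu$. As $I(s)\le2\nu e^{-b/\nu}$, we get $I(t)=o(\nu)$ for $t-s\le b/2C(a)$. This excludes $v(t,z_1)\ge1-a/2$.
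\end{proof}

\section{The wall jet}\label{s3}

In this section we prove that a jet at the wall goes on blocking its wave. The reason is that the wave cannot be absorbed much below the height $\nu$, and a unit source at that height is just enough to keep the wind critical.

\subsection{Absorption near the wall}

\begin{lemma}\label{wall}
Let $y_*=(1-3\eps)\nu$. Then $F_\pm(t,y_*)\ge1-C\eps$ for all $t\ge\nu^{0.9}$.
\end{lemma}

The proof is in Appendix \ref{Bapp}. We measure the quality of a jet by the moments
\[
N_\pm[w]=\int_0^\infty\varphi\,(1\mp w)\,dz,\qquad\varphi(z)=ze^{-z/Z},
\]
and write $N_\pm(t)=N_\pm[u(t,\cdot)]$. Since $\varphi''\le Z^{-2}\varphi$ and $\varphi'(0)=1$,
\begin{equation}\label{N}
N_\pm'\le\nu+\nu Z^{-2}N_\pm-\int\varphi f_\pm\,dz+\int\varphi f_\mp\,dz .
\end{equation}
By \eqref{jensen} with $I=[Z/2,Z]$,
\begin{equation}\label{Nblock}
N_\pm\le Z^2\nu^{0.152}\quad\Longrightarrow\quad\text{the wave $\pm$ is blocked at $Z$.}
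\end{equation}
In that case, if $t\ge\nu^{0.9}$, Lemma \ref{wall} gives $\int\varphi f_\pm\ge(1-C\eps)\nu$, because $\varphi$ increases on $[0,Z]$. If moreover $f_\mp\le A$ on a fixed interval $[0,b]$, with $A\ge1$, then \eqref{N} and $\eps\nu\le Z^2$ yield
\begin{equation}\label{N2}
N_\pm'\le\nu Z^{-2}N_\pm+CAZ^2 .
\end{equation}

\begin{lemma}\label{jet}
Let $v=\pm u$, $10\nu\le l\le b/2$ and $s\ge\nu^{0.9}$. Assume that during $[s,t]$ the wave $\pm$ is blocked at $l$ and $\tilde f\le A$ on $[0,b]$. Let $E$ solve $E_t-\nu E_{zz}=A$ on $(0,b)$, with $E=1-v$ at time $s$, $E=0$ at $z=0$ and $E=2$ at $z=b$. Then
\[
1-v(t,z)\le E(t,z)+C\eps,\qquad0.6\,l\le z\le l .
\]
\end{lemma}

\begin{proof}
Let $G(z,y,r)$ be the Dirichlet heat kernel of $(0,b)$. Let $B$ be the caloric function equal to $0$ at time $s$ and at $z=b$, and to $1$ at $z=0$. Then
\[
1-v(t,z)\le E+B-\int_s^t\!\!\int_0^bG(z,y,t-\sigma)f(\sigma,y)\,dy\,d\sigma .
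\]
For $y_*\le y\le l$, the midpoint of $y_*$ and $y$ lies below $z$ and below $b/2$. Reflection about it gives $G(z,y,r)\ge G(z,y_*,r)$. By Lemma \ref{wall}, $f$ has mass at least $1-C\eps$ in $[y_*,l]$. Finally, the steady response to a unit source at $y_*$ is at most $(y_*/\nu)(1-z/b)$, with equality for $z\ge y_*$. Subtracting from each of these two functions its heat flow, we get $\int_0^{t-s}G(z,y_*,r)\,dr\ge(y_*/\nu)B(t,z)$. Hence the double integral is at least $(1-C\eps)B$.
\end{proof}

\subsection{Persistence of the jet}

\begin{definition}
Let $0<\eta\le1/4$. A function $u_0\in\B$ is \emph{prepared} if $u_0\le1-\eta$ on $[0,\eta]$ and $N_-[u_0]\le Z^2\nu^{0.155}$.
\end{definition}

Until the end of Section \ref{s5}, $\eta$ is fixed and $u_0$ is prepared. Lemma \ref{speed} provides $t_1=t_1(\eta)\in(0,1/2)$ such that
\begin{equation}\label{t1}
u\le1-\eta/2,\quad f_+\le A:=g(1-\eta/2)\qquad\text{in }[0,2t_1]\times[0,\eta/2].
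\end{equation}
We define the passage times and the \emph{arrival time} by
\[
T(z)=\inf\Big\{t\ge t_1:\max_{[0,z]}u(t,\cdot)\ge1/2\Big\},\qquad t_*=T(Y).
\]

\begin{proposition}\label{persist}
There is $\lambda_0=\lambda_0(\eta)\in(0,1)$ such that the following properties hold.
\begin{enumerate}[\rm(i)]
\item If $z\le\lambda_0\sqrt\nu$, then $T(z)\ge2t_1$ and $u\le0.3$ in $[t_1,T(z)]\times[0,z/2]$. Moreover, $u\le1/2$ in $[t_0,t_*]\times[0,Y]$.
\item The wave $-$ is blocked at $Z$ during $[0,t_0]$ and at $\ell$ during $[t_0,t_*]$. On the latter interval, $u(t,\ell)\le-1+C\eps$.
\item For $Y\le z\le1$ and $t_0\le s\le t\le t_*$,
\begin{equation}\label{cap}
\int_s^tF_+(\sigma,z)\,d\sigma\ge(1-o(1))(t-s)-4z .
\end{equation}
\item $t_*\le T_\alpha+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We split the proof into four steps.

\emph{Step 1.} By \eqref{t1} and comparison with the heat equation, $u\le C_\eta z/\sqrt{\nu t}$ for $0<t\le2t_1$. This gives the last claim of (i). For $\lambda_0$ small and $z\le\lambda_0\sqrt\nu$, it also gives $u(t,y)\le y/4z$ during $[t_1,2t_1]$, so that $T(z)\ge2t_1$. Up to time $T(z)$, the function $y/2z+g(1/2)y(z-y)/2\nu$ is an upper barrier on $[0,z]$. It is at most $0.3$ on $[0,z/2]$ if $\lambda_0$ is small.

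\emph{Step 2.} We use \eqref{N} up to time $\nu^{0.9}$, and then \eqref{N2} with a continuity argument. This gives $N_-\le Z^2\nu^{0.154}$ on $[0,t_0]$, where the wave $-$ is therefore blocked at $Z$.

We now lower this height. Let $r=t_0/\LL^2$, and assume that the wave is blocked at some $l\in[\ell,Z]$ during $[s,t_0]$, with $s\ge\nu^{0.9}$. For $s+r\le t\le t_0$, we apply Lemma \ref{jet} to $v=-u$ on $[t-r,t]$, with $b=\eta/2$. For $z\le Z$,
\[
G(z,y,r)\le Czy(\nu r)^{-3/2}e^{-(z-y)^2/4\nu r}\le Cz(\nu r)^{-3/2}\varphi(y).
\]
Hence, for $0.6\,l\le z\le0.7\,l$,
\[
1+u(t,z)\le C\eps+Cz(\nu r)^{-3/2}N_-(t-r)+CAz\sqrt{r/\nu}\le C\eps+\nu^{0.153}\,l/Z\le\nu^{0.002}\,l^{1/4}.
\]
By \eqref{jensen}, the wave is blocked at $0.7\,l$ during $[s+r,t_0]$. After $O(\LL)$ such steps, it is blocked at $\ell$ during $[t_0/2,t_0]$.

\emph{Step 3.} Let $t_0\le t\le t_*$, and assume that the wave is blocked at $\ell$ during $[t_0/2,t]$. We apply Lemma \ref{jet} on this time interval with $b=Y$. Since $\nu t_0/Y^2=\nu^{-0.2}$, we have $E(t,z)\le2z/Y+AzY/\nu+O(\nu^{100})$. Thus $1+u(t,\cdot)\le C\eps$ on $[0.6\,\ell,\ell]$, and $\int_0^\ell g(-u)\ge c\nu^{-0.04}$. This strictly improves the assumption, and (ii) follows by continuity.

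\emph{Step 4.} We test \eqref{eq} with a cutoff $\chi$ equal to $1$ on $[Y,z]$, supported in $[Y/2,2z]$, with $\int|\chi''|\le C/Y$. By (ii), $\int_s^t\int\chi f_+\le4z+o(1)(t-s)$. Since $f_+\le g(1/2)$ on $[0,Y]$, \eqref{cap} follows.

By \eqref{Om}, the function $\Omega(u)+\int_{t_0}^tF_+(\sigma,2\eps)\,d\sigma$ is a subsolution for $\eps\le z\le2\eps$ and $t_0\le t\le\min\{t_*,T_\alpha+1\}$. It is at most $T_\alpha$ at time $t_0$. Lemma \ref{cross} bounds the integral by $T_\alpha+o(1)$, and \eqref{cap} gives (iv).
\end{proof}

\section{Descent of the critical layer}\label{s4}

The main result of this section describes the wind at the arrival time.

\begin{proposition}\label{arrive}
We have $t_*-T(2Y)\le CY$ and $N_+(t_*)\le Z^2\nu^{0.156}$.
\end{proposition}

We need two lemmas. The first shows that the layer does not creep toward the wall at the speed of diffusion. The second shows that a fast layer leaves a trail which is much closer to $1$ than Lemma \ref{path} alone would give.

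\begin{lemma}\label{sudden}
Let $\nu_n\to0$, and consider solutions with prepared data. There are a subsequence and $\lambda\in(0,\lambda_0]$ such that $t_*-T(\lambda\sqrt{\nu_n})\to0$.
\end{lemma}

\begin{proof}
We write the solutions as $u_n(t,y)$, with $y=z/\sqrt{\nu_n}$, and assume that $t_*\to t_\infty$. By Proposition \ref{persist}, for $t_0\le t\le t_*$ and $y\ge\ell/\sqrt{\nu_n}$,
\[
\partial_tu_n-\partial_y^2u_n=g(u_n)F_++o(1).
\]
Moreover, $u_n\to-1$ at $y=\ell/\sqrt{\nu_n}$, and $F_+\to1$ in $L^1$ with respect to $t$, locally uniformly in $y$.

\emph{Step 1.} Let $d<\eta/8$ be the inverse of an integer and $L\in\mathbb N$. Let $s_n(d,L)$ be the first time at which $u_n\ge1-d$ somewhere in $[0,L]$, or $t_*$ if this is smaller. After a diagonal extraction we can define
\[
s(d)=\lim_{L\to\infty}\lim_{n\to\infty}s_n(d,L),\qquad s_*=\lim_{d\to0}s(d)\in[2t_1,t_\infty].
\]
Before $s(d)$ the sources are locally bounded. Hence a subsequence converges locally uniformly, up to the boundary $y=\ell/\sqrt{\nu_n}$, to a classical solution of
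\[
U_t-U_{yy}=g(U),\qquad U(t,0)=-1,\qquad0<t<s_* .
\]
We have $U\le1-d$ for $t<s(d)$, and $U\le1-\eta/2$ for $t<2t_1$.

\emph{Step 2.} By Hopf's lemma, $U_y(t_1,\cdot)>0$ on some interval $[0,2\mu_0]$. For $\mu\le\mu_0$, the function $W(t,y)=U(t,2\mu-y)-U(t,y)$ is nonnegative on the parabolic boundary of $(t_1,s_*)\times(0,\mu)$, because $U\ge-1$. Hence $W\ge0$. As $g$ increases, $W$ is then a supersolution of the heat equation, and it dominates a multiple of $e^{-\pi^2t/\mu^2}\sin(\pi y/\mu)$. It follows that, on $[t_1,s_*)$, $U_y$ is nonnegative on $[0,\mu_0]$ and bounded away from zero on $[\mu_0/2,\mu_0]$. So $U$ stays away from $1$ on $[0,\mu_0/2]$, where $g(U)$ is therefore bounded. A barrier now gives $\lambda\in(0,\lambda_0]$ and $C'$ such that
\begin{equation}\label{near}
U\le0\ \text{ on }[0,\lambda],\qquad|U_y(t,0)|\le C',\qquad t_1\le t<s_* .
\end{equation}
Thus $\liminf T(\lambda\sqrt{\nu_n})\ge s_*$, and it remains to prove that $s_*=t_\infty$.

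\emph{Step 3.} Assume that $s_*+3r<t_\infty$, with $r\le\lambda/4$ as small as we wish. We claim that, for $d$ small and $n$ large, there are $t^\sharp\le s_*+2r$ and an interval $J\subset[\lambda/2,\infty)$ of length $r$, both independent of $n$, such that $J$ is crossed during $[t^\sharp-r^3,t^\sharp]$ by a path on which $u_n\ge1-3d$.

Granting this, we apply Lemma \ref{cross} to $\Omega(u_n)+\int_{t^\sharp}^{\max\{t,t^\sharp\}}F_+\,d\sigma$, where $F_+$ is evaluated at the top of $J$, up to time $t^\sharp+r^3$. We obtain $r^3\le\Omega(1-3d)+Ce^{-1/32r}$. This is false if first $r$, and then $d$, is small.

Suppose first that $\sup_yU(t,y)<1-2d$ for all $t<s(d)$. Let $r'\le r^3/3$ be small, and choose $L\ge1$ with $\lim_ns_n(d,L)<s(d)+r'$. By Lemma \ref{path}, a point with $u_n=1-d$ and $y\le L$ is joined to the time $s(d)-r'$ by a path on which $u_n>1-3d/2$. At that time $u_n<1-3d/2$ on $[0,L+r]$. So the path crosses $[L,L+r]$, and the claim holds.

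\emph{Step 4.} In the remaining case there is a first time $t'\in[2t_1,s(d))$ at which $\sup_yU=1-2d$. Let $\psi$ solve
\[
\psi''+\psi'=g(1-\psi),\qquad\psi(0)=2d,\quad\psi'(0)=0,
\]
up to the point $\xi_d$ where $\psi=2$. Multiplying by $\psi'$ gives $\psi'\le Cd^{-3/2}$, and then $\psi'\ge cd^{-3/2}$ where $\psi\ge4d$. Where $\psi\le4d$ we have $\psi''\ge cd^{-4}$. Thus $\psi$ is increasing and $\xi_d\to0$ as $d\to0$.

For $t_1\le t<t'$, define $\xi(t,y)>0$ by $1-U=\psi(\xi)$. Then
\[
\xi_t-\xi_{yy}=\frac{\psi''(\xi)}{\psi'(\xi)}\,(\xi_y^2-1)-1 .
\]
The constants $\pm1$ solve the equation obtained for $\xi_y$ by differentiation, and its coefficients are bounded on compact subintervals of $[t_1,t')$. For $d$ small, $|\xi_y|\le1$ at $t=t_1$ and, by \eqref{near}, at $y=0$. Hence $|\xi_y|\le1$ everywhere.

Choose $t''<t'$ and $y_0$ such that $e=\xi(t'',y_0)$ is arbitrarily small. Then $y_0\ge\lambda$, and $U(t'',y)\ge1-\psi(|y-y_0|)-C_de$ for $|y-y_0|\le\xi_d$. Let $g_d(v)=g(\min\{v,1-2d\})$. The function
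\[
\underline u=1-\psi\big((|y-y_0|-(t-t''))^+\big)
\]
is a $C^1$ subsolution of $u_t-u_{yy}=g_d(u)$ in the region $|y-y_0|\le t-t''+\xi_d$, $t''\le t\le t''+r$. It equals $-1$ on the lateral boundary, and the region lies in $\{y\ge\lambda/2\}$. There
\[
\partial_tu_n-\partial_y^2u_n\ge g_d(u_n)-C_d(1-F_+)-o(1).
\]
Since $g_d$ is Lipschitz, Gronwall's lemma gives $u_n\ge\underline u-C_de-o(1)$. For $e$ small, $u_n(t''+r,y)\ge1-3d$ when $|y-y_0|\le r$. This proves the claim.
\end{proof}

\begin{lemma}\label{trail}
Let $4Y\le z\le\lambda_0\sqrt\nu$, $\Theta\ge t_*-T(z)$ and $h=L\sqrt{\nu\Theta}\le z/100$, where $\Theta$ and $1/L$ are small, depending only on $\alpha$. For $Y\le x\le3z/8$, set $r(x)=T(x)-T(x+8h)$. Then $\int_Y^{3z/8}r(x)\,dx\le8h\Theta$, and
\begin{equation}\label{tr}
\Omega\big(u(t_*,x+4h)\big)+\int_{T(x)}^{t_*}F_+(\sigma,z)\,d\sigma\le C\big(r(x)+e^{-L^2/4}+\nu^{100}\big).
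\end{equation}
\end{lemma}

\begin{proof}
The first bound holds because $T$ is nonincreasing, with values in $[T(z),t_*]$ on $[Y,z]$. Fix $x$, and set $s_1=T(x+8h)$, $s_2=T(x)$ and $r=s_2-s_1$.

During $[T(z),s_1]$ we have $f_+\le g(1/2)$ on $[0,x+8h]$, and initially $u\le0.3$ there. By Lemma \ref{cross}, $u(s_1,\cdot)\le1/3$ on $[0,x+7h]$. At time $s_2$, however, $u=1/2$ at some point of $[0,x]$. Hence $r>0$. If $g(u)\le1/(12r)$ held throughout $[s_1,s_2]\times[0,x+h]$, Lemma \ref{cross} would bound $u$ at that point by $1/3+1/12+Ce^{-L^2/4}<1/2$. So this rectangle contains a point where $\Omega(u)\le2/g(u)<24r$.

By Lemma \ref{path}, this point is joined to time $s_1$ by a path on which $\Omega(u)<25r$, and thus $u>1/3$. The path ends above $x+7h$, so it crosses $J=[x+h,x+7h]$. By \eqref{Om}, the function $\Omega(u)+\int_{s_2}^{\max\{t,s_2\}}F_+(\sigma,z)\,d\sigma$ is a subsolution in $[s_1,t_*]\times J$. Lemma \ref{cross} gives \eqref{tr}.
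\end{proof}

\begin{proof}[Proof of Proposition \ref{arrive}]
It is enough to argue along a subsequence given by Lemma \ref{sudden}, provided the final constants do not depend on $\lambda$. Set $\Theta(z)=t_*-T(z)$, a nondecreasing function.

\emph{Step 1.} Let $4Y\le z\le\lambda\sqrt\nu$ and $\Theta\ge\Theta(z)$, and assume that $M=z^2/\nu\Theta$ is large. We use Lemma \ref{trail} with $L=M^{1/4}$, so that $h/z=M^{-1/4}$. Some $x\in[z/4,3z/8]$ has $r(x)\le64\,\Theta M^{-1/4}$. From \eqref{tr} and \eqref{cap} we get
\begin{equation}\label{iter}
\Theta(z/4)\le C_1\big(z+\Theta M^{-1/4}+e^{-\sqrt M/4}\big).
\end{equation}
Let $z_k=4^{-k}\lambda\sqrt\nu$, $R_k=z_k^2/\nu=16^{-k}\lambda^2$ and $M_k=M_0^{(9/8)^k}$, where $M_0$ is large, depending on $\lambda$. We claim that, as long as $z_k\ge Y$,
\[
\Theta(z_k)\le\max\{R_k/M_k,\ 8C_1z_k\}.
\]
For $k=0$ this is Lemma \ref{sudden}. For the induction, take $\Theta$ equal to the right-hand side. Then either $M=M_k$, or $\Theta=8C_1z_k$ and $M\ge\nu^{-0.29}$. In both cases $e^{-\sqrt M/4}\le R_kM^{-5/4}=\Theta M^{-1/4}$, so \eqref{iter} gives
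\[
\Theta(z_{k+1})\le4C_1z_{k+1}+2C_1\Theta M^{-1/4}.
\]
The last term is at most $R_{k+1}/2M_{k+1}$ in the first case, and at most $4C_1z_{k+1}$ in the second. This proves the claim.

If $z_k\le4\nu^{0.55}$, then $k\ge c\LL$, so that $R_k/M_k\le z_k$. We conclude that
\[
\Theta(z)\le Cz,\qquad Y\le z\le\nu^{0.55}.
\]
In particular $\Theta(2Y)\le CY$.

\emph{Step 2.} We apply Lemma \ref{trail} with $z=\nu^{0.59}$, $\Theta=Cz$ and $L=\LL$, so that $h\le C\LL\nu^{0.795}$. Integrating \eqref{tr} gives
\[
\int_{2Y}^{z/4}(1-u(t_*,y))^5\,dy\le Ch\Theta\le C\LL\nu^{1.385}.
\]
The contribution of $y\ge z/4$ to $N_+$ is exponentially small. By H\"older's inequality,
\[
N_+(t_*)\le CY^2+CZ^{9/5}(\LL\nu^{1.385})^{1/5}\le C\LL\nu^{1.357}\le Z^2\nu^{0.156}.\qedhere
\]
\end{proof}

\section{The reversal}\label{s5}

We now show that the old jet disappears within the time $\theta$. As long as it survives, the wave $+$ is absorbed at least $1.5\,\nu$ higher than the wave $-$, and this forces $N_+$ to decrease at a definite rate.

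Define $r_0$ by $\Omega(3/4)+2r_0=\Omega(1/2)$, so that $r_0\le1/16$, and set
\begin{equation}\label{ab}
\rho=\min\{t_*/2,r_0\},\qquad a=\rho/40,\qquad b=\rho/16 .
\end{equation}
These numbers are bounded below by positive constants depending on $\eta$.

\begin{proposition}\label{reverse}
During $[t_*,t_*+\theta]$, we have $N_+\le2Z^2\nu^{0.156}$, and the wave $+$ is blocked at $Z$. During $[t_*+3\theta/4,t_*+\theta]$,
\[
u\ge-1+a/8\ \text{ on }[0,b/2],\qquad u\ge-1/2\ \text{ on }[0,Z].
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We first prove that
\begin{equation}\label{order}
u(t_*,z_+)\ge3/4\quad\Longrightarrow\quad u(t_*,z)\ge-1+a\ \text{ for }z_+\le z\le b .
\end{equation}
By Lemma \ref{path}, $(t_*,z_+)$ is joined to the time $t_*-\rho\ge t_1$ by a path on which $u>1/2$. This path lies above $Y$. The function
\[
1+u-\frac1{16}\int_{t_*-\rho}^tF_+(\sigma,2b)\,d\sigma
\]
is a supersolution for $Y\le z\le2b$, and it is nonnegative on the path and at time $t_*-\rho$. Backward Brownian motion from $(t_*,z)$ cannot reach $Y$ before meeting the path, and it reaches $2b$ with probability $o(1)$. By \eqref{cap}, $1+u(t_*,z)\ge(\rho-8b)/16-o(1)\ge a$.

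\emph{Step 2.} Let $t_*\le t\le t_*+\theta$. By Proposition \ref{arrive}, \eqref{order} applies with some $z_+\le Z$. Lemma \ref{speed} then gives $u(t,\cdot)>-1+a/2$ on $[b/4,3b/4]$.

We say that the old jet is \emph{alive} at time $t$ if $u(t,z)\le-1+a/4$ for some $z\le b/2$, and we denote the largest such $z$ by $z_-$. In this case
\begin{equation}\label{below}
u(t,\cdot)<0.8\quad\text{on }[0,z_-].
\end{equation}
Indeed, the backward path from $(t,z_-)$ to time $t_*$ has $u<-1+a/2$, so it stays below $b/4$. A lower point with $u\ge0.8$ would have a backward path with $u>3/4$. The two paths would be disjoint, and their ends would contradict \eqref{order}.

\emph{Step 3.} Consider times in $[t_*,t_*+\theta]$ at which $N_+\le Z^2\nu^{0.152}$. By \eqref{Nblock}, the wave $+$ is blocked at $Z$. Let $A'=g(1-a/4)$. If the old jet is not alive, then $f_-\le A'$ on $[0,b/2]$, and \eqref{N2} holds.

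If it is alive, \eqref{below} gives $N_+\ge c\min\{z_-,Z\}^2$, so that $z_-=o(Z)$. By \eqref{below} and \eqref{holder}, $u<0.96$ on $[0,z_-+1.5\nu]$, because $\sqrt{12/\pi}<1.955$. Hence $f_+$ has mass $O(Z)$ in this interval, and
\[
\int\varphi f_+\ge\varphi(z_-+1.5\nu)-CZ^2,\qquad\int\varphi f_-\le\varphi(z_-)+CA'Z^2 .
\]
Since $\varphi'=1-o(1)$ on the interval and $Z^2=o(\nu)$, \eqref{N} gives
\begin{equation}\label{decay}
N_+'\le-0.4\,\nu .
\end{equation}
In both cases $N_+'\le C_\eta Z^2$. As $\theta\ll\nu^{0.156}$, a continuity argument proves the first assertion.

\emph{Step 4.} Suppose that $u(t,z)\le-1+a/8$ for some $z\le b/2$ and $t\in[t_*+\theta/2,t_*+\theta]$. The backward path from this point shows that the old jet is alive throughout $[t_*,t]$. Then \eqref{decay} gives $N_+(t)\le\nu^{1.356}-0.2\,\nu^{1.3}<0$, which is absurd.

So $u>-1+a/8$ and $f_-\le C_\eta$ in $[t_*+\theta/2,t_*+\theta]\times[0,b/2]$. Let $t\ge t_*+3\theta/4$ and $z\le Z$. We use Duhamel's formula for $1-u$ from time $t_*+\theta/2$. The Dirichlet kernel is at most $Cy/\nu\theta$, and the contribution of $y\ge2Z$ is exponentially small because $\nu\theta\ll Z^2$. Therefore
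\[
1-u(t,z)\le1+\frac{C}{\nu\theta}N_+(t_*+\theta/2)+C_\eta\theta+o(1)=1+o(1).\qedhere
\]
\end{proof}

\section{Periodic solutions}\label{s6}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\alpha\in(0,1]$. There are $\nu_0,c,C>0$ such that, for every $\nu\in(0,\nu_0)$, problem \eqref{eq}--\eqref{g} has a classical solution in $\R\times[0,\infty)$ with $|u|<1$, which decays exponentially as $z\to\infty$ and satisfies
\[
u(t+\tau,z)=-u(t,z)
\]
for some $\tau>0$. Its minimal period is $2\tau$ and, as $\nu\to0$:
\begin{enumerate}[\rm(i)]
\item $c\le\tau\le T_\alpha+o(1)$;
\item $u(t,\nu^{0.96})\le-1+C\nu^{1/4}$ for $\nu^{0.2}\le t\le\tau-\nu^{0.3}$;
\item $\int_0^\infty u(t,z)\,dz=t-\tau/2+o(1)$, uniformly for $0\le t\le\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
We modify an arbitrary profile to make it prepared, find a fixed point of the resulting half-period map, and show that the modification leaves this fixed point unchanged.

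\emph{Step 1: the map.} Fix $\eta\in(0,1/4]$. Let $\Phi$ be equal to $1-\eta$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty)$. Let $\Psi$ be equal to $0$ at $0$, to $-1$ on $[\nu,\nu^{0.59}]$ and to $1$ on $[2\nu^{0.59},\infty)$. Both functions are affine on the remaining intervals. Let $\beta:\B\to[0,1]$ be a continuous function of $N_-[w]$, equal to $0$ if $N_-[w]\le\frac12Z^2\nu^{0.155}$ and to $1$ if $N_-[w]\ge Z^2\nu^{0.155}$. For $w\in\B$, the function
\[
u_0=\min\big\{(1-\beta(w))\,w+\beta(w)\min\{w,\Psi\},\ \Phi\big\}
\]
belongs to $\B$, is prepared, and depends continuously on $w$.

Let $u$ be the corresponding solution, and let $m(t)$ be its maximum over $[t_1,t]\times[0,Y]$. Take a continuous nonincreasing function $\chi_0$, equal to $1$ on $(-\infty,0.3]$ and to $0$ on $[0.5,\infty)$, and set
\[
\tau=\theta+t_1+\int_{t_1}^{T_\alpha+1}\chi_0(m(t))\,dt .
\]
Then $\tau$ is a continuous function of $w$. By Proposition \ref{persist}, $T(2Y)\le\tau-\theta\le t_*$. By Proposition \ref{arrive},
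\begin{equation}\label{tau}
t_*+3\theta/4\le\tau\le t_*+\theta .
\end{equation}
The map $w\mapsto-u(\tau,\cdot)$ is continuous from $\B$ into $\B$. By the Schauder--Tychonoff theorem, it has a fixed point $w=-u(\tau,\cdot)$. Proposition \ref{reverse} gives $N_-[w]=N_+(\tau)\le2Z^2\nu^{0.156}$. Hence $\beta(w)=0$, and
\begin{equation}\label{fix}
u_0=\min\{-u(\tau,\cdot),\Phi\}.
\end{equation}

\emph{Step 2: a lower bound for $t_*$.} We prove that $t_*\ge c_0$, where $c_0>0$ depends only on $\alpha$, and not on $\eta$. Suppose that $t_*<c_0$. Define $e$ by $\Omega(1-e)=3c_0$, so that $e$ is small with $c_0$, and set $\kappa=\sqrt{\nu t_*}$.

Since $N_+(\tau)=o(Z^2)$, there is $z'\le Z$ with $\Omega(u(\tau,z'))<c_0$. Lemma \ref{path} gives a path $\Gamma_+$ from $(\tau,z')$ to a point $(0,z_c)$, on which $u>1-e$. By \eqref{fix}, $u(\tau,z_c)<-1+e$. Proposition \ref{reverse} then shows that $z_c>Z\ge z'$. Lemma \ref{path} also gives a path $\Gamma_-$ from $(\tau,z_c)$ to a point $(t_*,z_1)$, on which $u<-1+2e$. The two paths are disjoint.

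Let $X$ be backward Brownian motion on $\R$ starting from $(t_*,z_1)$. By Proposition \ref{persist}(ii), $u$ is a supersolution in
\[
\big([t_0,t_*]\times[Y,\infty)\big)\cup\big([0,t_0]\times[Z,\infty)\big).
\]
The path $\Gamma_-$ joins the starting point of $X$ to a point above the upper end of $\Gamma_+$. The rectangle $[t_0,t_*]\times[0,Y]$ touches the wall and does not meet $\Gamma_+$. Hence $X$ can reach neither this rectangle nor $\{0\}\times[0,z_c]$ without meeting $\Gamma_+$.

The event that $X_{t_0}\ge0$ and $\min_{[0,t_0]}X\le Z$ has probability $o(1)$. Indeed, $X_{t_0}\in[0,\nu^{0.55}]$ with probability $o(1)$, and $\sqrt{\nu t_0}=Z\ll\nu^{0.55}$. Optional stopping now gives
\[
2e\ge1+u(t_*,z_1)\ge(2-e)\,\mathbb P(X_0\le z_c)-o(1).
\]
As $X_0$ has mean $z_1$ and variance $2\kappa^2$, this implies $z_1\ge z_c+2\kappa$ if $e$ is small.

Optional stopping also gives
\[
2e\ge\mathbb E\big[(1+u_0(X_0))\,\mathbf 1_{\{\min X>Z\}}\big]-o(1).
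\]
On $J=[z_1-\kappa,z_1]$, the law of $X_0$ restricted to $\{\min X>Z\}$ has density at least $c/\kappa$. If $e$ is small, there is therefore a point $z^\sharp$ in the middle third of $J$ with $u_0(z^\sharp)\le-1/2$. By \eqref{fix}, $u(\tau,z^\sharp)\ge1/2$.

On the other hand, $\Gamma_-$ crosses $J$ during $[t_*,\tau]$. In $[t_*,\tau]\times J$ the function $u$ is a subsolution, because the wave $+$ is blocked at $Z$. Since $\kappa^2/\nu\theta\to\infty$, Lemma \ref{cross} gives $u(\tau,z^\sharp)\le-1+2e+o(1)$. This is a contradiction.

\emph{Step 3: choice of $\eta$.} We take $\eta=\min\{c_0/2,r_0\}/320$. By Step 2 and \eqref{ab}, $a/8\ge\eta$ and $b/2\ge2\eta$. Proposition \ref{reverse} gives $-u(\tau,\cdot)\le1-\eta$ on $[0,2\eta]$, so that $-u(\tau,\cdot)\le\Phi$ everywhere. By \eqref{fix}, $u(\tau,\cdot)=-u_0$. Since equation \eqref{eq} is odd in $u$, the solution extends to an antiperiodic classical solution with $|u|<1$. Properties (i) and (ii) follow from Step 2, \eqref{tau} and Proposition \ref{persist}.

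\emph{Step 4: decay and momentum.} The Fourier coefficients $u_k(z)$ of $u$ in time vanish for even $k$. For odd $k$, they are the bounded solutions of
\[
(i\pi k/\tau-\nu\partial_z^2)u_k=(f_+-f_-)_k,\qquad u_k(0)=0 .
\]
The corresponding Green functions are bounded by $C_\nu e^{-c_\nu|z-y|}$, uniformly in $k$, and $f_\pm\le C_\nu e^{-z/32}$. By Parseval's identity, $u(\cdot,z)$ decays exponentially in $L^2(0,2\tau)$. Interior parabolic estimates give pointwise decay.

Let $\chi$ vanish on $[0,Y/2]$ and equal $1$ on $[Y,\infty)$, with $0\le\chi\le1$ and $\int|\chi''|\le C/Y$. Then
\[
\frac{d}{dt}\int\chi u\,dz=\int\chi(f_+-f_-)\,dz+O(\nu/Y).
\]
The right-hand side is bounded, and it equals $1+o(1)$ on $[t_0,t_*]$ by Proposition \ref{persist}. Hence $M(t)=\int_0^\infty u\,dz$ satisfies $M(t)=M(0)+t+o(1)$ on $[0,\tau]$. Since $M(\tau)=-M(0)$, we obtain (iii). This property also excludes any period shorter than $2\tau$.
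\end{proof}

\appendix

\section{Proof of Lemma \ref{cauchy}}\label{A}

Let $v(0)=0$, $|v|\le1$ and $|v(z)-v(z')|\le K|(z-z')/\nu|^{1/2}$, with $K\ge1$. We set $F=f=0$ wherever the integral in \eqref{flux} diverges. If $\delta=1-v(z)\le1/2$, then $1-v\le2\delta$ on an interval of length $\nu\delta^2/K^2$ ending at $z$. Hence
\[
F(z)\le\exp(-c\nu K^{-2}\delta^{-2}).
\]
We also have $F\le e^{-z/16}$. These bounds give $f\le CK^4\nu^{-2}F^{1/2}$ and $f\le C_{\nu,K}\,\delta$, and they show that $g(v)F^{1/4}$ and $g'(v)F^{1/4}$ are bounded. The derivative of $v\mapsto f$ in a direction $w$ is
\[
g'(v)Fw-g(v)F\int_0^zg'(v)w\,dy .
\]
As $F$ is nonincreasing, it is bounded by $C_{\nu,K}\|w\|_\infty$. Thus $v\mapsto f$ is Lipschitz for the supremum norm on this convex class of functions.

We pass to the variables $\zeta=z/\nu$ and $s=t/\nu$. The diffusion coefficient becomes $1$, and the sources $\nu f_\pm$ have mass $1$. For H\"older functions with values outside $[-1,1]$, we define $f_\pm$ by truncating the function to $[-1,1]$. On $0\le s\le1$, the mass bound shows that the Duhamel integral has $C^{1/2}$ seminorm at most $C$. The Duhamel map therefore preserves the H\"older class with a suitable absolute constant $K$. It is a contraction for a time-weighted supremum norm.

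Since $f_\pm=0$ where $\pm u\ge1$, the fixed point satisfies $|u|\le1$. The bound $f\le C_{\nu,K}\,\delta$ and the strong maximum principle give $|u|<1$ for $s>0$, and parabolic regularity makes the solution classical.

Let $0<\zeta'-\zeta=h\le\pi/2$, and apply Duhamel's formula over a time $r\le1$. The homogeneous part contributes at most $h/\sqrt{\pi r}$ to $|u(\zeta')-u(\zeta)|$. Each source contributes at most $\int_0^r(4\pi s)^{-1/2}ds=\sqrt{r/\pi}$. With $r=h/2$, the sum is $\sqrt{8h/\pi}$. This proves \eqref{holder} for $s\ge1$, the case $h\ge\pi/2$ being trivial, and the construction can be iterated. Continuous dependence follows from compactness and uniqueness, because $f_\pm(z)$ depends only on $u$ in $[0,z]$.

\section{Proof of Lemma \ref{wall}}\label{Bapp}

We keep the variables $(s,\zeta)$ and write $v=\pm u$. Let $\gamma=\nu^{0.3}$, and let $H(p)$ be the statement that $v\le p\zeta+\gamma$ from a certain time on. By \eqref{holder}, $H(1/\gamma)$ holds from $s=1$. We show that, if $p\ge1+\eps$, then $H(p)$ implies $H(p')$ after a further time $2\LL^2$, where
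\begin{equation}\label{pp}
p'-1\le(p-1)\big(1-1/(9\LL)\big).
\end{equation}

Set
\[
\zeta_p=\frac{1-\gamma}{p},\qquad r=\frac1{(p\LL)^2},\qquad q=\frac{(p-1)\sqrt r}{4p}.
\]
Then $\eps/(8\LL)\le pq\le1/(4\LL)$. By assumption $v\le1-p(\zeta_p-\zeta)^+$. We apply Duhamel's formula over the time $r$, and bound the Dirichlet kernel by the heat kernel of the line. The source contributes at most $\sqrt{r/\pi}$. For $\zeta_p/2\le\zeta\le\zeta_p+q$, we obtain
\[
v\le1+pq-p\sqrt{r/\pi}+\sqrt{r/\pi}+Ce^{-\LL^2/36}\le1-pq ,
\]
where the exponential accounts for the negative half-line. Together with $H(p)$, this gives
\[
1-v\ge\tfrac p3(x+q)\quad\text{on }[0,\zeta_p+q],\qquad x:=\zeta_p+q-\zeta .
\]
On this interval the source is therefore at most $C\nu p^{-4}(x+q)^{-4}$. A stationary supersolution is
\[
\frac{\zeta}{\zeta_p+q}+C\nu p^{-4}\big(q^{-2}-(x+q)^{-2}\big),
\]
and its second term is at most $C\nu(pq)^{-2}\le\gamma/2$. After a time $\LL^2$, the initial values contribute less than $\gamma/2$. Hence $H(p')$ holds with
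\[
p'=\frac1{\zeta_p+q}=\frac{p}{1-\gamma+pq}.
\]
Since $\gamma\le pq/2$, this number satisfies \eqref{pp}.

After $O(\LL^2)$ steps we reach $H(1+\eps)$, at a time $t=O(\nu\LL^4)\le\nu^{0.9}$. Then $1-v\ge(1-\zeta)/2$ for $\zeta\le1-3\eps$, and
\[
\int_0^{y_*}g(v)\,dz\le C\nu\eps^{-3}=C\eps .
\]
This proves the lemma.

\end{document}
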